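\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{fact}{Local uniqueness}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\BbbP}{\mathbb P}
\newcommand{\sfP}{\mathsf P}
\newcommand{\scrC}{\mathscr C}
\newcommand{\dd}{\mathrm d}
\newcommand{\pc}{p_{\mathrm c}}

\title[Heat-kernel decay from level sets]
{Heat-kernel decay among bounded random conductances via level sets of the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berger, Biskup, Hoffman and Kozma on random walk in~$\Z^d$ with bounded i.i.d.\ conductances whose positive bonds percolate. The theorem says that the quenched return probability is $O(n^{-d/2})$ for $d=2,3$, $O(n^{-2}\log n)$ for $d=4$ and $o(n^{-2})$ for $d\ge5$. We show that these bounds hold on every network with a $d$-dimensional anchored isoperimetric inequality, by applying the Cauchy--Schwarz inequality on the level sets of the Green function truncated at time~$n$. The anchored inequality is checked by a Peierls argument. No auxiliary walk, ergodic theorem or prior heat-kernel estimate is used.
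\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}\noindent
A family of non-negative conductances $\omega_{xy}=\omega_{yx}$ on the bonds of~$\Z^d$ determines a reversible Markov chain, whose transition matrix and reversible measure are
\begin{equation}
\label{chain}
\sfP_\omega(x,y)=\frac{\omega_{xy}}{\pi_\omega(x)},
\qquad
\pi_\omega(x)=\sum_y\omega_{xy}.
\end{equation}
A basic question is how fast the return probability $\sfP_\omega^n(0,0)$ decays when $\omega$ is drawn at random. If the conductances stay away from zero and infinity, it is $O(n^{-d/2})$ (Delmotte~\cite{Delmotte}). The same is true on the supercritical percolation cluster (Mathieu and Remy~\cite{MR}, Barlow~\cite{Barlow}).

Arbitrarily weak bonds create traps, which can slow the decay. Fontes and Mathieu~\cite{FM} observed this for the return probability averaged over~$\omega$. For a fixed typical~$\omega$, Berger, Biskup, Hoffman and Kozma~\cite{BBHK} found upper bounds that hold for all bounded i.i.d.\ laws (Theorem~\ref{thm1} below), and showed by examples that they cannot be improved in $d\ge5$. Biskup and Boukhadra~\cite{BB} constructed nearly matching examples in $d=4$, where Biskup, Louidor, Rozinov and Vandenberg-Rodes~\cite{BLRV} then refined the upper bound to $o(n^{-2}\log n)$.

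The proofs of the upper bounds that we know of \cite{BBHK,BLRV} pass through a second chain, namely the walk observed on an infinite cluster of strong bonds. The holes of this cluster are controlled by a tail estimate of Biskup and Prescott~\cite{BP}. The heat kernel of the second chain is bounded by combining an isoperimetric inequality, uniform over large boxes, with the evolving-set theorem of Morris and Peres~\cite{MP}. The time change is then undone using a bound on the time spent in a hole and the ergodic theorem for the environment seen from the walk.

The purpose of this note is to prove the theorem without that construction. Let $g$ be the Green function of the original walk, run for $n$ steps. Then
\begin{equation}
\label{idea}
n^2\,\sfP_\omega^n(0,0)\le 4\pi_\omega(0)\sum_x\pi_\omega(x)g(x)^2,
\end{equation}
so it is enough to know the sizes of the sets $\{g>t\}$. These sets are connected and contain the origin. Hence only \emph{anchored} isoperimetry is needed, and this property survives the presence of traps. The three regimes of the theorem are those of the sum of $|x|^{2(2-d)}$ over $1\le|x|\le\sqrt n$.

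The closest earlier work is that of Delmotte and Rau~\cite{DR}. They applied anchored isoperimetry to the level sets of the Green function of a walk killed outside a set, and obtained bounds on exit and occupation times, also for random conductances. Lemma~\ref{lemma-flux} and Proposition~\ref{prop-integral} below adapt their argument, whose Cauchy--Schwarz step has earlier versions in, e.g., Talenti~\cite{Talenti} and Lyons, Morris and Schramm~\cite{LMS}. What we add is the truncation in time, which fixes the total mass of~$g$, and the passage to return probabilities through~\eqref{idea}.

\section{Main results}
\label{sec2}\noindent
Let the conductances $\omega_b\in[0,1]$, indexed by the nearest-neighbor bonds of~$\Z^d$, be i.i.d.\ under~$\BbbP$. Call $b$ \emph{open} if $\omega_b>0$, and let $\scrC_\infty$ be the set of sites whose open cluster is infinite. We write $\pc(d)$ for the critical parameter of bond percolation. Our aim is the main theorem of~\cite{BBHK}:

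\begin{theorem}
\label{thm1}
Suppose that $d\ge2$ and $\BbbP(\omega_b>0)>\pc(d)$. Almost surely on $\{0\in\scrC_\infty\}$, some $C=C(\omega)<\infty$ satisfies, for every $n\ge1$,
\begin{equation}
\label{main}
\sfP_\omega^n(0,0)\le C
\begin{cases}
n^{-d/2},\quad&d<4,\\
n^{-2}\log n,\quad&d=4,\\
n^{-2},\quad&d>4.
\end{cases}
\end{equation}
If $d>4$, then moreover $n^2\,\sfP_\omega^n(0,0)\to0$ as $n\to\infty$.
\end{theorem}

We derive this from a deterministic statement. By a \emph{network} we mean an infinite, connected, locally finite graph with a root~$0$ and a conductance $\omega_{xy}\in(0,\infty)$ on each edge. The walk is again given by~\eqref{chain}. For a set~$A$ of vertices, let $\partial A$ be the set of pairs $(x,y)$ of neighbors with $x\in A$ and $y\notin A$, and put
\[
\omega(\partial A)=\sum_{(x,y)\in\partial A}\omega_{xy},
\qquad
\pi_\omega(A)=\sum_{x\in A}\pi_\omega(x).
\]

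\begin{theorem}
\label{thm2}
Consider a network for which there are real numbers $d\ge2$ and $c>0$ such that
\begin{equation}
\label{anchored}
\omega(\partial A)\ge c\,\pi_\omega(A)^{1-1/d}
\quad\text{for all finite connected }A\ni0.
\end{equation}
Then \eqref{main} holds for all $n\ge2$, with $C$ depending only on $c$, $d$ and $\pi_\omega(0)$. If $d>4$, then $n^2\,\sfP_\omega^n(0,0)\to0$.
\end{theorem}

Pete~\cite{Pete} asked whether anchored isoperimetry in dimension~$d$ forces the decay $n^{-d/2}$ on graphs of bounded degree, and Delmotte and Rau~\cite{DR} asked what bounds on transition probabilities it gives in general. Theorem~\ref{thm2} answers the first question positively for $2\le d<4$. For weighted graphs and $d\ge5$, the examples of~\cite{BBHK} rule out that decay, as was noted in~\cite{DR}.

Section~\ref{sec3} contains the proofs of both theorems, apart from the verification of~\eqref{anchored} for i.i.d.\ conductances, which is in the Appendix (Section~\ref{sec4}). We quote two results, both in the Appendix: the Loomis--Whitney inequality and the textbook local uniqueness property of supercritical percolation.

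\section{Heat-kernel upper bounds}
\label{sec3}\noindent
In this section we fix a network satisfying \eqref{anchored} and drop the subscript~$\omega$. We first express the quantity to be estimated through the distribution function of the truncated Green function. We then prove an integral inequality for this distribution function and read off the bounds.

\subsection{Truncated Green function}
Fix $n\ge2$ and define, for $t\ge0$,
\[
g(x)=\frac1{\pi(x)}\sum_{k=0}^{n-1}\sfP^k(0,x),
\qquad
A_t=\{x\colon g(x)>t\},
\qquad
V(t)=\pi(A_t).
\]
The function $g$ has finite support, and
\begin{equation}
\label{mass}
\int_0^\infty V(t)\,\dd t=\sum_x\pi(x)g(x)=n.
\end{equation}
Reversibility gives $\sfP^k(0,x)/\pi(x)=\sfP^k(x,0)/\pi(0)$, and so
\begin{equation}
\label{square}
\begin{aligned}
S_n:=\sum_{k=0}^{n-1}(k+1)\,\sfP^k(0,0)
&\le\sum_{j,k=0}^{n-1}\sfP^{j+k}(0,0)\\
&=\pi(0)\sum_x\pi(x)g(x)^2
=2\pi(0)\int_0^\infty tV(t)\,\dd t.
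\end{aligned}
\end{equation}
We need only the following properties of the level sets.

\begin{lemma}
\label{lemma-flux}
If $A_t$ is non-empty, then it is connected, contains~$0$ and satisfies
\begin{equation}
\label{flux}
\sum_{(x,y)\in\partial A_t}\omega_{xy}\bigl[g(x)-g(y)\bigr]\le1.
\end{equation}
\end{lemma}

\begin{proof}
For the walk started at~$0$, the expected number of jumps from $x$ to~$y$ in the first $n$ steps is $\omega_{xy}g(x)$. Counting exits from a finite set~$A$ minus entrances to it, we get
\begin{equation}
\label{net}
\sum_{(x,y)\in\partial A}\omega_{xy}\bigl[g(x)-g(y)\bigr]
=\mathbf 1_A(0)-\sum_{x\in A}\sfP^n(0,x)\le\mathbf 1_A(0).
\end{equation}
Let $A$ be a connected component of~$A_t$. Then $\partial A\ne\emptyset$, because the network is infinite and connected, and $g(x)>t\ge g(y)$ for each $(x,y)\in\partial A$. The left-hand side of \eqref{net} is therefore positive, which forces $0\in A$. So $A_t$ has just one component, and \eqref{flux} follows from \eqref{net}.
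\end{proof}

\subsection{Integral bound}
Put $K=c^{-2}$. The isoperimetric hypothesis is used only in the next statement.

\begin{proposition}
\label{prop-integral}
For every $s\ge0$,
\begin{equation}
\label{key}
\int_s^\infty V(t)^{2-2/d}\,\dd t\le KV(s).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma-flux}, we may apply \eqref{anchored} to any non-empty~$A_t$. The Cauchy--Schwarz inequality and \eqref{flux} then yield
\[
c^2\,V(t)^{2-2/d}\le\omega(\partial A_t)^2
\le\sum_{(x,y)\in\partial A_t}\frac{\omega_{xy}}{g(x)-g(y)},
\]
which also holds trivially when $A_t=\emptyset$. Now integrate over $t>s$. A pair $(x,y)$ lies in $\partial A_t$ exactly when $g(y)\le t<g(x)$. It thus contributes at most $\omega_{xy}$ to the integral, and contributes nothing unless $x\in A_s$. The total is at most $\sum_{x\in A_s}\sum_y\omega_{xy}=V(s)$.
\end{proof}

For $d=2$ we will use \eqref{key} as it stands. For $d>2$ we first turn it into a pointwise bound.

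\begin{lemma}
\label{lemma-weak}
Let $d>2$ and set $\beta=d/(d-2)$ and $M=(2^{\beta+1}K)^\beta$. Then $V(t)\le Mt^{-\beta}$ for all $t>0$. Moreover, $V(t)=0$ for $t>T:=\max\{1,(M/\pi(0))^{1/\beta}\}$.
\end{lemma}

\begin{proof}
Let $H=\sup_{t>0}t^\beta V(t)$, which is finite since $g$ has finite support. As $V$ is non-increasing and $2-2/d=1+1/\beta$, we infer from \eqref{key} that
\[
s\,V(2s)^{1+1/\beta}\le KV(s)\le KHs^{-\beta},\qquad s>0.
\]
Equivalently, $[(2s)^\beta V(2s)]^{1+1/\beta}\le2^{\beta+1}KH$. Taking the supremum over~$s$ gives $H^{1+1/\beta}\le2^{\beta+1}KH$, that is, $H\le M$. For $t>T$ we then have $V(t)<\pi(0)$. So $0\notin A_t$, and $A_t$ is empty by Lemma~\ref{lemma-flux}.
\end{proof}

\subsection{Proof of the upper bound}
It remains to estimate the last integral in \eqref{square}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
For $d=2$, integrating \eqref{key} over $s\ge0$ and using \eqref{mass} gives $\int_0^\infty tV(t)\,\dd t\le Kn$. For $d>2$, split the integral at $\tau=n^{1-d/2}\le1$. Using \eqref{mass} below~$\tau$ and Lemma~\ref{lemma-weak} above it,
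\[
\int_0^\infty tV(t)\,\dd t\le\tau n+M\int_\tau^Tt^{1-\beta}\,\dd t.
\]
Here $\tau n=\tau^{2-\beta}=n^{2-d/2}$, and $\beta$ is larger than, equal to or smaller than~$2$ according as $d<4$, $d=4$ or $d>4$. Since $M$ and $T$ do not depend on~$n$, \eqref{square} shows that for all $d\ge2$ and $n\ge2$,
\begin{equation}
\label{Sn}
S_n\le C'
\begin{cases}
n^{2-d/2},\quad&d<4,\\
\log n,\quad&d=4,\\
1,\quad&d>4,
\end{cases}
\end{equation}
where $C'$ depends only on $c$, $d$ and $\pi(0)$.

The operator $\sfP$ is a self-adjoint contraction on $\ell^2(\pi)$, so $\sfP^k(0,0)$ is the $k$-th moment of a probability measure on $[-1,1]$. In particular, $\sfP^n(0,0)\le\sfP^{2j}(0,0)$ whenever $2j\le n$. For integers $0\le m\le n/2$ we therefore have, with $S_0=0$,
\[
\Bigl(\frac{n^2}4-m^2\Bigr)\sfP^n(0,0)
\le\sum_{m\le j<n/2}(2j+1)\,\sfP^{2j}(0,0)\le S_n-S_{2m}.
\]
The case $m=0$ gives \eqref{idea} and, together with \eqref{Sn}, proves \eqref{main}. If $d>4$, then $S_n$ increases to a finite limit~$S_\infty$. Hence $\limsup_n n^2\,\sfP^n(0,0)\le4(S_\infty-S_{2m})$ for every~$m$, and the right-hand side vanishes as $m\to\infty$.
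\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take as the network the open cluster of the origin, with its open bonds. Since $\pi_\omega(A)\le2d|A|$, Theorem~\ref{thm-iso} below shows that \eqref{anchored} holds with some $c(\omega)>0$, almost surely on $\{0\in\scrC_\infty\}$. Now apply Theorem~\ref{thm2}. The case $n=1$ is trivial because $\sfP_\omega(0,0)=0$.
\end{proof}

\section{Appendix: Anchored isoperimetry for random conductances}
\label{sec4}\noindent
We return to i.i.d.\ conductances on~$\Z^d$. A set is \emph{$\omega$-connected} if it is connected by the open bonds that it contains.

\begin{theorem}
\label{thm-iso}
Suppose that $d\ge2$ and $\BbbP(\omega_b>0)>\pc(d)$. Almost surely on $\{0\in\scrC_\infty\}$, there is $c(\omega)>0$ such that $\omega(\partial A)\ge c(\omega)|A|^{1-1/d}$ for all finite $\omega$-connected $A\ni0$.
\end{theorem}

This statement is not new; see \cite[Proposition~5.2]{DR}. For $\{0,1\}$-valued conductances see also Pete~\cite{Pete} and, on general transitive graphs, Diskin, Lichev, Radhakrishnan, Sudakov and Verhoeven~\cite{DLRSV}. We prove it here so that nothing is left hidden in a citation. The method is the block argument of Kesten and Zhang~\cite{KZ} and Benjamini and Mossel~\cite{BM}, in a form close to the appendix of~\cite{BBHK}. The weak bonds cost just one more condition in the definition of a good block.

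Write $\Lambda_r=[-r,r]^d\cap\Z^d$. We use the following standard property (Grimmett~\cite[Section~7.4, in particular Lemma~7.89]{Grimmett}; see also Antal and Pisztora~\cite[Section~2]{AP}), on which \cite{BBHK} relies as well.

\begin{fact}
Consider bond percolation on~$\Z^d$, $d\ge2$, with parameter $p>\pc(d)$. With probability tending to one as $r\to\infty$, any two sites of~$\Lambda_r$ that have open paths to the boundary of~$\Lambda_{2r}$ are joined by an open path inside~$\Lambda_{2r}$.
\end{fact}

Given a finite connected set $\Delta\subset\Z^d$ containing~$0$, let $\Delta'$ be the infinite component of $\Z^d\setminus\Delta$. The \emph{contour} of~$\Delta$ is the set of sites of~$\Delta$ with a neighbor in~$\Delta'$. Put $L=9^d$. The next lemma is classical; the parity argument in its proof is Tim\'ar's~\cite{Timar}.

\begin{lemma}
\label{lemma-contour}
The contour $\Gamma$ of~$\Delta$ satisfies $|\Gamma|\ge|\Delta|^{1-1/d}$. There are at most $(2m+1)^dL^m$ contours with $m$ sites.
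\end{lemma}

\begin{proof}
The Loomis--Whitney inequality~\cite{LW} bounds $|\Delta|^{d-1}$ by the product of the sizes of the projections of~$\Delta$ on the $d$ coordinate hyperplanes. Each of these sizes is at most $|\Gamma|$, because the last site of~$\Delta$ on any axis-parallel line belongs to~$\Gamma$. This proves the first claim.

Next, $\Gamma$ is connected by steps of $\ell_\infty$-length one. Otherwise, split it into non-empty parts $\Gamma_1,\Gamma_2$ at $\ell_\infty$-distance at least two, and let $E_i$ be the set of bonds from $\Gamma_i$ to~$\Delta'$. Then $E_1\cup E_2$ is the edge boundary of~$\Delta'$, so each unit square has an even number of bonds in it. No unit square has bonds in both $E_1$ and~$E_2$. Hence each unit square has an even number of bonds in~$E_1$, and so does each cycle, being a sum of unit squares modulo~$2$. But a bond of~$E_1$ and a bond of~$E_2$ can be completed to a cycle by a path in~$\Delta$ and a path in~$\Delta'$. This cycle has exactly one bond in~$E_1$, a contradiction.

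Let $|\Gamma|=m$. As $0\in\Delta$, every coordinate takes both a non-negative and a non-positive value on~$\Gamma$, and so $\Gamma\subset\Lambda_m$. Going around a spanning tree shows that $\Gamma$ is the range of a path with $2m$ steps from $\{-1,0,1\}^d$. There are $(2m+1)^d3^{2dm}$ such paths starting in~$\Lambda_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-iso}]
For an integer $N\ge1$ and $x\in\Z^d$, let
\[
B_x=Nx+\{0,\dots,N-1\}^d,\qquad B_x^+=Nx+\Lambda_{4N}.
\]
Given $\alpha>0$, call $x$ \emph{good} if the following two conditions hold, and \emph{bad} otherwise:
\begin{enumerate}
\item[(1)] Every site of~$B_x$ with an open path to the boundary of~$B_x^+$ is joined, by open paths inside~$B_x^+$, to each block $B_y$ with $|y-x|=1$.
\item[(2)] No bond of~$B_x^+$ has its conductance in $(0,\alpha)$.
\end{enumerate}
The block $B_x$ and its neighbors $B_y$ lie in $Nx+\Lambda_{2N}$. Since $\scrC_\infty\ne\emptyset$ a.s., all these blocks meet~$\scrC_\infty$ with probability tending to one as $N\to\infty$. By local uniqueness with $r=2N$, the probability of~(1) also tends to one. For fixed~$N$, the probability of~(2) tends to one as $\alpha\downarrow0$. We can thus choose first $N$ and then $\alpha$ so that each site is bad with probability at most $\epsilon=(4L)^{-2L}$.

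Split $\Z^d$ into its $L$ residue classes modulo~$9$. Within one class the boxes $B_x^+$ are disjoint, so the sites of that class are good or bad independently. Among any $m/2$ or more sites, at least $m/(2L)$ lie in one class. By Lemma~\ref{lemma-contour}, the probability that some contour of size~$m$ has at least $m/2$ bad sites is therefore at most
\[
(2m+1)^dL^m\cdot2^m\cdot\epsilon^{m/(2L)}=(2m+1)^d\,2^{-m},
\]
where the factor $2^m$ counts the subsets of the contour. By the Borel--Cantelli lemma, there is a.s.\ a finite $m_0(\omega)$ such that every contour of size $m\ge m_0$ has at least $m/2$ good sites.

Now suppose $0\in\scrC_\infty$ and let $A\ni0$ be finite and $\omega$-connected. The set $\Delta=\{x\colon B_x\cap A\ne\emptyset\}$ is finite, connected and contains~$0$. By Lemma~\ref{lemma-contour}, its contour~$\Gamma$ has size
\[
m\ge|\Delta|^{1-1/d}\ge N^{1-d}|A|^{1-1/d}.
\]
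Let $x\in\Gamma$ be good. Then $B_x$ contains a site of~$A$, while some neighboring block $B_y$ contains none. That site lies in~$\scrC_\infty$, so by~(1) an open path inside~$B_x^+$ leads from it to~$B_y$. This path crosses a bond of~$\partial A$, whose conductance is at least~$\alpha$ by~(2). If $m\ge m_0$, then $\Gamma$ has at least $m/(2L)$ good sites in one residue class, and these produce distinct bonds. Hence
\[
\omega(\partial A)\ge\frac{\alpha m}{2L}\ge\frac{\alpha N^{1-d}}{2L}\,|A|^{1-1/d}.
\]
This covers all $A$ with $N^{1-d}|A|^{1-1/d}\ge m_0$. Only finitely many sets $A$ remain, and each has $\omega(\partial A)>0$ because $0\in\scrC_\infty$. Decreasing the constant to account for them completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
P.~Antal and A.~Pisztora, On the chemical distance for supercritical Bernoulli percolation, \emph{Ann. Probab.} \textbf{24} (1996), 1036--1048.

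\bibitem{Barlow}
M.T.~Barlow, Random walks on supercritical percolation clusters, \emph{Ann. Probab.} \textbf{32} (2004), 3024--3084.

\bibitem{BM}
I.~Benjamini and E.~Mossel, On the mixing time of a simple random walk on the super critical percolation cluster, \emph{Probab. Theory Related Fields} \textbf{125} (2003), 408--420.

\bibitem{BBHK}
N.~Berger, M.~Biskup, C.E.~Hoffman and G.~Kozma, Anomalous heat-kernel decay for random walk among bounded random conductances, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{44} (2008), 374--392.

\bibitem{BB}
M.~Biskup and O.~Boukhadra, Subdiffusive heat-kernel decay in four-dimensional i.i.d.\ random conductance models, \emph{J. London Math. Soc.} \textbf{86} (2012), 455--481.

\bibitem{BLRV}
M.~Biskup, O.~Louidor, A.~Rozinov and A.~Vandenberg-Rodes, Trapping in the random conductance model, \emph{J. Stat. Phys.} \textbf{150} (2013), 66--87.

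\bibitem{BP}
M.~Biskup and T.M.~Prescott, Functional CLT for random walk among bounded random conductances, \emph{Electron. J. Probab.} \textbf{12} (2007), 1323--1348.

\bibitem{Delmotte}
T.~Delmotte, Parabolic Harnack inequality and estimates of Markov chains on graphs, \emph{Rev. Mat. Iberoamericana} \textbf{15} (1999), 181--232.

\bibitem{DR}
T.~Delmotte and C.~Rau, Exit time for anchored expansion, arXiv:0903.3892.

\bibitem{DLRSV}
S.~Diskin, L.~Lichev, R.R.~Radhakrishnan, B.~Sudakov and L.~Verhoeven, Anchored isoperimetry in percolation, arXiv:2610.38941.

\bibitem{FM}
L.R.G.~Fontes and P.~Mathieu, On symmetric random walks with random conductances on~$\Z^d$, \emph{Probab. Theory Related Fields} \textbf{134} (2006), 565--602.

\bibitem{Grimmett}
G.R.~Grimmett, \emph{Percolation}, second edition, Springer, Berlin, 1999.

\bibitem{KZ}
H.~Kesten and Y.~Zhang, The probability of a large finite cluster in supercritical Bernoulli percolation, \emph{Ann. Probab.} \textbf{18} (1990), 537--555.

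\bibitem{LW}
L.H.~Loomis and H.~Whitney, An inequality related to the isoperimetric inequality, \emph{Bull. Amer. Math. Soc.} \textbf{55} (1949), 961--962.

\bibitem{LMS}
R.~Lyons, B.J.~Morris and O.~Schramm, Ends in uniform spanning forests, \emph{Electron. J. Probab.} \textbf{13} (2008), 1702--1725.

\bibitem{MR}
P.~Mathieu and E.~Remy, Isoperimetry and heat kernel decay on percolation clusters, \emph{Ann. Probab.} \textbf{32} (2004), 100--128.

\bibitem{MP}
B.~Morris and Y.~Peres, Evolving sets, mixing and heat kernel bounds, \emph{Probab. Theory Related Fields} \textbf{133} (2005), 245--266.

\bibitem{Pete}
G.~Pete, A note on percolation on~$\Z^d$: isoperimetric profile via exponential cluster repulsion, \emph{Electron. Commun. Probab.} \textbf{13} (2008), 377--392.

\bibitem{Talenti}
G.~Talenti, Elliptic equations and rearrangements, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) \textbf{3} (1976), 697--718.

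\bibitem{Timar}
\'A.~Tim\'ar, Boundary-connectivity via graph theory, \emph{Proc. Amer. Math. Soc.} \textbf{141} (2013), 475--480.

\end{thebibliography}

\end{document}
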